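\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newcommand{\fq}{{\mathbb F}_q}
\newcommand{\fqm}{{\mathbb F}_{q^m}}
\newcommand{\fbar}{\bar{\mathbb F}_q}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\alt}{\mathfrak{A}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oL}{\mathsf{L}}
\newcommand{\oT}{\mathsf{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The extended coset leader weight enumerator of a normal rational curve code}
\author{Claude}
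\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A formula is given for the extended coset leader weight enumerator of the generalized Reed-Solomon $[q+1,q+1-r,r+1]_q$ code, for every $r\geq4$ and every $q$ above an explicit bound. Apart from explicit polynomials, it involves only the numbers of base point free linear systems on the projective line without a split member. In characteristic at least $r$ these systems are characterized by a reciprocity condition. They are counted in all characteristics for $r=4$, $q\geq4$ and for $r=5$, $q\geq841$. For every $r\geq437$ the enumerator is shown not to be polynomial in $q$ on residue classes.
\end{abstract}

\section{Introduction}
The parameters of an MDS code determine its weights, but not the weights of its cosets. For the Reed-Solomon code of length $q+1$ and codimension $r$, the cosets over the extensions $\fqm$ depend on the position of all rational subspaces relative to a normal rational curve. Jurrius and Pellikaan \cite{JP} found the extended coset leader weight enumerator for the conic, $r=3$. Blokhuis, Pellikaan and Sz\H{o}nyi \cite{BPS} found it for the twisted cubic, $r=4$, provided $q\geq23$. Their answer is a polynomial on each residue class of $q$ modulo $6$.

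Here all codimensions are treated. Theorem \ref{t-main} expresses the enumerator, for large $q$, in the numbers of linear systems without a split member, and Theorem \ref{t-criterion} describes these systems if the characteristic is at least $r$. The enumerator is made fully explicit in Theorem \ref{t-45}, for $r=4$ and every $q\geq4$, and for $r=5$ and every $q\geq841$. In the latter case it depends on $q$ modulo $12$. One would like an answer of this kind for every $r$. Theorem \ref{t-nonpol} shows that there is none for $r\geq437$.

Since \cite{BPS}, the line-plane incidences of the twisted cubic were completed by Ceria and Pavese \cite{CP} and by Kaipa and Pradhan \cite{KP}, the latter by means of elliptic curves. For $m=1$ the cosets of maximal weight were classified by Zhang, Wan and Kaipa \cite{ZWK} for $r=4$, and by Fan \cite{Fan} for $5\leq r\leq12$. Fan's case $r=5$ contains the classification of the pencils of cubics without a split member, so no novelty is claimed for the values in Proposition \ref{p-three}. We know of no earlier determination of the extended enumerator for any $r\geq5$.

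Our approach avoids the classification of orbits. Split fibres are counted on a Galois closure, as in \cite{Mi}. Theorem \ref{t-criterion} extends the uniform position argument \cite{BH,En} to maps that are not birational; an analogous abelian obstruction for wreath products occurs in \cite{EL}. Syndromes are counted with a relation from the Hall algebra of the projective line \cite{BK}. The negative result comes from the Calabi-Yau threefold of Barth and Nieto \cite{BN}.

\section{The coset leader weight enumerator}

Let $q$ be a power of the prime $p$, let $4\leq r\leq q$ and $d=r-1$. Let $C$ be the code whose parity check matrix has the columns $(x^d,x^{d-1}y,\ldots,y^d)$ with $(x:y)\in\proj^1(\fq)$. For $T=q^m$, let $\alpha_w(T)$ be the number of cosets of $C\otimes\fqm$ of minimum weight $w$. The $\alpha_w(T)$, $0\leq w\leq r$, are the coefficients of the \emph{extended coset leader weight enumerator}. Their sum is $T^r$. Put
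\[
q_0(4)=4,\qquad q_0(r)=\bigl((r-4)(r-1)!+5\bigr)^2\ \text{ for } r\geq5.
\]
Write $[T]_i=\prod_{a=0}^{i-1}(T-q^a)$, and let $\gb{a}{v}$ be the Gaussian binomial, which is zero for $a<v$.

\subsection{Cosets versus linear systems}

Let $S_e$ be the space of binary forms of degree $e$ over $\fq$, often written as polynomials in $x$. A nonzero form is \emph{split} if all its zeros on $\proj^1$ are rational and simple. Up to scalars there are $\binom{q+1}{j}$ split forms of degree $j$, and
\[
\kappa_j=\frac{q^{j+1}-1}{q-1}-\binom{q+1}{j}
\]
others. We view a syndrome as an $\fq$-linear map $s:S_d\to\fqm$, so that the columns are evaluation maps. For $0\leq w\leq d$ put
\[
I_w(s)=\{f\in S_w : s(fS_{d-w})=0\}.
\]

\begin{prop}\label{p-weight}
The coset with syndrome $s$ has weight at most $w$ if and only if $I_w(s)$ has a split member.
\end{prop}

\begin{proof}
If $f\in S_w$ is split, then $fS_{d-w}$ is the common kernel of the evaluations at the zeros of $f$. So $s$ vanishes on it exactly if $s$ is an $\fqm$-linear combination of these $w$ columns.
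\end{proof}

\subsection{The problem}

A nonzero subspace $V\subseteq S_e$ is a \emph{free system} if it has no base point over $\fbar$. Every nonzero subspace of $S_w$ equals $hV$ for a unique free $V$ and a form $h$ that is unique up to a scalar.

\begin{defi}
For a free $V\subseteq S_e$, the kernel of $V\otimes\co\to\co(e)$ on $\proj^1$ is $\cm=\bigoplus_{i=1}^{\ell}\co(-\lambda_i)$, where $\lambda$ is a partition of $e=|\lambda|$ into $\ell=\ell(\lambda)=\dim V-1$ parts. We call $\lambda$ the \emph{type} of $V$. A free system without a split member is called \emph{barren}. Let $\gamma_\lambda$ be the number of free systems of type $\lambda$, and $\beta_\lambda$ the number of barren ones.
\end{defi}

Pencils have type $(e)$, and $S_e$ has type $(1^e)$, which is empty for $e=0$. We have to decide when $hV$ has a split member, and to count the syndromes with $I_w(s)=hV$.

\section{Rational functions on the projective line}

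\subsection{Split members of a pencil}

A free pencil $\langle f,g\rangle\subseteq S_e$ gives a morphism $\psi=f/g$ of degree $e$ whose fibres are its members. The pencil and $\psi$ are called \emph{regular} if $\psi$ is separable and its Galois closure $X\to\proj^1$ has constant field $\fq$. The latter means that the arithmetic and the geometric Galois group are the same group $G$. For every $q$, a pencil with a split member is regular, because that member gives a rational point of $X$.

\begin{prop}\label{p-pencil}
Let $r\geq5$, $q\geq q_0(r)$ and $e\leq d$. A regular pencil in $S_e$ has more than $d-e$ split members.
\end{prop}

\begin{proof}
Let $G_0\supseteq G_1\supseteq\cdots$ be the ramification groups over a geometric branch point, and let $o_i$ be the number of orbits of $G_i$ on the $e$ sheets. By \cite[Ch.~IV and VI]{Se}, this point contributes
\[
|G|\sum_i\frac{|G_i|}{|G_0|}\Bigl(1-\frac1{|G_i|}\Bigr)\qquad\text{and}\qquad\sum_i\frac{|G_i|}{|G_0|}(e-o_i)
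\]
to the degrees of the differents of $X\to\proj^1$ and of $\psi$, respectively. Now $1-1/|G_i|\leq\frac12(e-o_i)$, since $e-o_i=1$ forces $|G_i|=2$. The different of $\psi$ has degree $2e-2$. Hence
\begin{equation}\label{e-genus}
2g(X)\leq2+(e-3)|G|.
\end{equation}
The Hasse-Weil bound gives $|X(\fq)|\geq1+3\sqrt q>(d-1)|G|$. At most $(e-1)|G|$ of these points lie over the at most $2e-2$ branch points. The others lie over split members, $|G|$ over each.
\end{proof}

\begin{cor}\label{c-base}
Let $q\geq q_0(r)$, let $V\subseteq S_e$ be free and $e+\deg h\leq d$. Then $hV$ has a split member if and only if $h$ is split and $V$ is not barren.
\end{cor}

\begin{proof}
The conditions are clearly necessary. If they hold, we need a split member of $V$ prime to $h$. This is trivial if $V=S_e$ or $\deg h=0$. For $r=4$ there remains a separable pencil of degree $2$ with $\deg h=1$, and it has at least $(q-1)/2>1$ split members. For $r\geq5$ take a split $f\in V$ and a $g\in V$ prime to $f$, which exists as $e\leq q$. The pencil $\langle f,g\rangle$ is regular, so it has more than $\deg h$ split members. They are pairwise coprime, so one of them is prime to $h$.
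\end{proof}

\subsection{Split members of a linear system}

Let $V\subseteq S_e$ be free, $e\geq1$. By L\"uroth's theorem the ratios of its members generate a field $\fq(\psi)$ with $\psi=f/g$ of some degree $k$. Then
\[
V=\psi^*U=\{u(f,g):u\in U\},\qquad e=kn,
\]
where $U\subseteq S_n$ is free and \emph{birational}, that is, it maps $\proj^1$ birationally onto its image. The pencil $\langle f,g\rangle$ is unique, and so is $U$ once a basis of the pencil is fixed.

\begin{defi}
Let $\psi$ be regular with group $G$, and let $B$ be the squarefree form vanishing at its branch points. For a form $u$ prime to $B$, let $(u)\in G^{ab}$ be the Artin symbol of its divisor, that is, the product of the Frobenius elements of its places, with multiplicities. We say that $\psi$ \emph{obstructs} a free system $U$ if $(u)\neq1$ for all $u\in U$ prime to $B$. An irregular $\psi$ obstructs every $U$.
\end{defi}

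\begin{thm}\label{t-criterion}
Let $r\geq5$, $q\geq q_0(r)$, $1\leq e\leq d$ and $p>e$. A free system $V=\psi^*U\subseteq S_e$ with $U$ birational is barren if and only if $\psi$ obstructs $U$.
\end{thm}

\begin{proof}
If $\psi^*u$ is split, then all zeros of $u$ are rational and split completely in $X$. So $\psi$ is regular and $(u)=1$. Conversely, suppose that $\psi$ does not obstruct $U$. By Proposition \ref{p-pencil} we may assume $v=\dim U\geq3$.

Let $\Delta\subset\proj(U)$ be the reduced hypersurface on which $\psi^*u$ has a multiple zero. For $u\notin\Delta$ let $\Omega$ be the set of the $n|G|$ points of $X$ over the zeros of $u$. The permutations of $\Omega$ commuting with $G$ form the wreath product $G\wr\sym_n$. It contains the geometric and arithmetic monodromy groups $\Gamma\subseteq A$ of this family of sets. Let $N$ be the kernel of the product map $G\wr\sym_n\to G^{ab}$.

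(1) \emph{$\Gamma$ is transitive on the pairs $(\xi,\eta)\in\Omega^2$ that lie in different $G$-orbits.} The triples $(\xi,\eta,u)$ form a variety of pure dimension $v-1$. Over the pairs in $X^2$ with distinct images in $\proj^{v-1}$ it is open in a $\proj^{v-3}$-bundle. As $U$ is birational, only finitely many other pairs occur, and they give dimension at most $v-2$. So the variety is irreducible. This step holds for every $p$.

(2) \emph{$\Gamma$ contains $N$.} For $n=2$, step (1) gives $\Gamma=G\wr\sym_2$. Let $n\geq3$. A general net in $U\otimes\fbar$ defines a plane curve of degree $n<p$. Such a curve is reflexive \cite{HKT}, so its general tangent touches simply, at one point only, and avoids any given finite set. Hence some member prime to $B$ has one double zero and otherwise simple zeros. Its local monodromy exchanges $g\xi$ and $g\eta$ for all $g\in G$, for some pair $(\xi,\eta)$, and fixes the rest of $\Omega$. By (1), all permutations of this kind lie in $\Gamma$. So $\Gamma$ contains $\sym_n$ and all $(g,g^{-1},1,\ldots)$. The commutator of $(g,g^{-1},1,\ldots)$ and $(h,1,h^{-1},\ldots)$ is $([g,h],1,1,\ldots)$. Together these elements generate $N$.

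(3) \emph{$A=\Gamma$.} Let $X_0$ be the part of $X$ over the complement of $B$. The point stabilizers of $G\wr\sym_n$ on $X_0^n$ lie in $N$. So $X_0^n/N$ is an \'etale $G^{ab}$-cover of the variety of effective divisors of degree $n$ prime to $B$, and its Frobenius element at $u$ is $(u)$. Restricted to $\proj(U)$, it has arithmetic group $A/N$ and geometric group $\Gamma/N$. Some rational point has trivial Frobenius element, so these groups are equal.

(4) \emph{$V$ contains a regular pencil.} By (3), the normalization $Z$ of $\proj(U)$ in the Galois extension with group $A$ is absolutely irreducible. It is unramified outside $\Delta$, and $p\nmid|A|$. We have $\deg\Delta\leq2e-2$. So transversality to $\Delta$ of the line through $u$ and $u'$ is the nonvanishing of a nonzero polynomial in $(u,u')$ of degree less than $8e^2<q$. Hence there is a rational transversal line. Its preimage in $Z$ is geometrically connected by the connectedness theorem \cite[Theorem 2.1]{FL}, and nonsingular by Abhyankar's lemma. It is therefore an absolutely irreducible curve with Galois group $\Gamma$. The corresponding pencil in $V$ is free, since $\Gamma$ is transitive on $\Omega$, and it is regular. Now apply Proposition \ref{p-pencil}.
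\end{proof}

\begin{cor}\label{c-gcd}
Under the same hypotheses, $\beta_\lambda=0$ for every partition $\lambda$ of $e$ whose parts have greatest common divisor $1$.
\end{cor}

\begin{proof}
The type of $\psi^*U$ is $k$ times the type of $U$. So $k=1$ and $G$ is trivial.
\end{proof}

\section{The enumerator in arbitrary codimension}

\subsection{The number of systems of a given type}

The following is similar to the count of subspaces by dimension sequence in \cite{BCRR}. Let $\lambda'$ be the conjugate partition.

\begin{prop}\label{p-gamma}
$\displaystyle\gamma_\lambda=\prod_{i\geq1}q^{\lambda'_{i+1}(\lambda'_{i+1}+1)}\gb{\lambda'_i}{\lambda'_{i+1}}$.
\end{prop}

\begin{proof}
Put $\phi_\ell=\prod_{i=1}^\ell(1-q^{-i})$. Let $c_1,\ldots,c_\ell$ be positive integers with sum $c$, and let $u_1,\ldots,u_\ell$ be uniformly random power series. We claim that the $x^au_i$, $0\leq a<c_i$, form a basis modulo $x^c$ with probability $\phi_{\ell-1}$, given any nonzero vector of constant terms. The unconditional probability is then $\phi_\ell$.

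Indeed, among the $i$ with $u_i(0)\neq0$ choose one with $c_i$ maximal. Subtract multiples of $u_i$ to kill the other constant terms; this preserves the span. Omit $u_i$ from the family and divide the rest by $x$. This is the same problem with $c_i$ lowered by one. If $c_i>1$, the vector of constant terms is again nonzero. If $c_i=1$, we have the unconditional problem for $\ell-1$ series. The claim follows by induction on $c$.

The free systems of type $\lambda$ correspond to the orbits of $\Aut\cm$ on the classes in $\Ext^1(\co(e),\cm)$ with trivial middle term, and this action is free. The Ext-space has dimension $\ell(e-1)+e$. The middle term is trivial if and only if the connecting map $S_{e-1}\to H^1(\cm(-1))$ is bijective. Its matrix consists of arbitrary Toeplitz blocks of sizes $\lambda_i\times e$. Apply the claim to $\ell+1$ series with sizes $(e,\lambda_1,\ldots,\lambda_\ell)$, the first one a unit, and divide by that unit. It follows that the matrix is invertible with probability $\phi_\ell$. So $\gamma_\lambda=q^{\ell(e-1)+e}\phi_\ell/|\Aut\cm|$. Now substitute
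\[
|\Aut\cm|=q^{\ell e-\sum\lambda'_i\lambda'_{i+1}}\prod_i\phi_{\lambda'_i-\lambda'_{i+1}}.\qedhere
\]
\end{proof}

\subsection{The number of syndromes of a given system}

Fix $t\geq1$. On polynomials in $x_0,\ldots,x_t$ let $\oT_i$ be the substitution $x_i\mapsto qx_i$. Define the operators
\[
\oP=\sum_{i=1}^t(x_{i-1}-x_i)\oT_i,\qquad
\oL_1=(x_t-1)(\oT_0\cdots\oT_t)^{-1},\qquad
\oL_{c+1}=\frac{\oP\oL_c-q\oL_c\oP}{q-1}.
\]
If $\nu_1\leq\cdots\leq\nu_a$ are the parts of $\lambda$ that exceed $1$, put
\[
\iota^t_{j,\lambda}(T)=q^{ja+\sum_{i<l}(\nu_l-\nu_i+1)}\,\bigl(\oL_{\nu_1}\cdots\oL_{\nu_a}\oP^j1\bigr)(T,1,\ldots,1).
\]

\begin{prop}\label{p-iota}
Let $V$ be free of type $\lambda$, let $h$ be split of degree $j$, and let $w=j+|\lambda|\leq d$ and $t=r-w$. Then exactly $\iota^t_{j,\lambda}(T)$ syndromes have $I_w(s)=hV$.
\end{prop}

\begin{proof}
(1) Put $e=|\lambda|$ and $Q_i=S_{w+i}/hVS_i$ for $i\geq0$. Choose $f\in V$ prime to $h$. Then $Q_i$ is the direct sum of the images of $hS_{e+i}$ and $fS_{j+i}$. These are isomorphic to $S_{e+i}/VS_i=H^1(\cm(i))$ and to $S_{w+i}/hS_{e+i}$. By Serre duality $Q_i^*=H^0(\cg(t-1-i))$, compatibly with multiplication, where
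\[
\cg=\co(\nu_1-t-1)\oplus\cdots\oplus\co(\nu_a-t-1)\oplus\bigoplus_{h(P)=0}\co_P
\]
and $\co_P$ is the skyscraper sheaf of length one at $P$. A syndrome with $I_w(s)\supseteq hV$ is an $m$-tuple in $Q_{t-1}^*$, that is, a map $\co^m\to\cg$. We have $I_w(s)=hV$ exactly if $Q_0\to\Hom(S_{t-1},\fqm)$ is injective. Dually, $S_{t-1}^m\to H^0(\cg(t-1))$ must be surjective. As $\cg(t-1)$ is generated by its sections, this says that $\co^m\to\cg$ is surjective with a kernel $F$ such that $H^1(F(t-1))=0$. Call a bundle with this property \emph{admissible}; its summands have degree at least $-t$.

(2) For an admissible $F\subseteq\co^m$ put $x_i=q^{n_i}$, where $n_i$ is the number of summands of degree at most $-i$. For $\co^m$ this gives $(T,1,\ldots,1)$. A polynomial $\Phi$ thus has a value $\Phi(F)$, and we put $\Phi(F)=0$ if $F$ is not admissible. We claim that for admissible $F$
\[
(\oP\Phi)(F)=\sum_{F\twoheadrightarrow\co_P}\Phi(\ker),\qquad
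(\oL_c\Phi)(F)=\sum_{F\twoheadrightarrow\co(c-t-1)}\Phi(\ker).
\]
Sums of this kind can be composed, because such a kernel can be admissible only if $F$ is.

Consider a surjection onto $\co_P$, and let $1-i$ be the highest degree of a summand on which it is nonzero. After an automorphism of $F$ it vanishes on all other summands. If $i\leq t$, there are $x_{i-1}-x_i$ such maps, and passing to the kernel multiplies $x_i$ by $q$. If $i=t+1$, the kernel is not admissible. This proves the first formula. The $x_t-1$ surjections onto $\co(-t)$ split, which gives the second formula for $c=1$.

Assume it for $c$, and let $\mathcal L=\co(c-t-1)$. Both $\oP\oL_c$ and $\oL_c\oP$ are $(q-1)^2$ times a sum over chains $F\supset F_1\supset F_2$. For $\oL_c\oP$ we have $F/F_2\cong\mathcal L\oplus\co_P$, with one choice of $F_1$. For $\oP\oL_c$ we have either this quotient, with $q$ choices of $F_1$, or $F/F_2\cong\mathcal L(1)$, with one choice. This gives the formula for $c+1$.

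(3) Choose the components of $\co^m\to\cg$ one at a time, with the summands $\cg_1,\cg_2,\ldots$ in the order displayed. The $l$-th component must be surjective on the kernel $F$ of the previous ones. Since $\Ext^1(\cg_i,\cg_l)=0$ for $i<l$, every map $F\to\cg_l$ has exactly $\prod_{i<l}|\Hom(\cg_i,\cg_l)|$ extensions to $\co^m$. These factors give the power of $q$ in $\iota^t_{j,\lambda}$, and (2) gives the rest.
\end{proof}

\subsection{The formula}

\begin{thm}\label{t-main}
Let $r\geq4$ and $q\geq q_0(r)$, in any characteristic. For $0\leq w<r$,
\[
\alpha_0(T)+\cdots+\alpha_w(T)=\sum_{|\lambda|\leq w}\binom{q+1}{w-|\lambda|}\,(\gamma_\lambda-\beta_\lambda)\,\iota^{r-w}_{w-|\lambda|,\lambda}(T).
\]
Moreover
\begin{equation}\label{e-top}
\alpha_r(T)=[T]_r+\sum_{|\lambda|\leq d}\left(\kappa_{d-|\lambda|}\gamma_\lambda+\binom{q+1}{d-|\lambda|}\beta_\lambda\right)[T]_{d-\ell(\lambda)}.
\end{equation}
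\end{thm}

\begin{proof}
The first formula combines Proposition \ref{p-weight}, Corollary \ref{c-base} and Proposition \ref{p-iota}. The weight is $r$ exactly if $I_d(s)=\ker s$ has no split member. So this kernel is zero, or it is $hV$ with $h$ not split or $V$ barren. A subspace of codimension $i$ is the kernel of $[T]_i$ syndromes.
\end{proof}

For $m=1$ the formula becomes very short. Recall that $\alpha_w(q)=\binom{q+1}w(q-1)^w$ for $w\leq r/2$.

\begin{cor}\label{c-ordinary}
Let $p\geq r\geq5$, $q\geq q_0(r)$, $r/2<w<r$ and $t=r-w$. The number of cosets of $C$ of weight larger than $w$ is
\[
q^{2t}-\sum_{j=0}^t\binom{q+1}j(q-1)^j,
\]
except that $(q-1)\beta_{(w)}$ must be added if $r=2w-1$.
\end{cor}

\begin{proof}
The sheaf $\cg$ must be a quotient of $\co$ with admissible kernel. Either it is a sum of $j\leq t$ skyscrapers, with $(q-1)^j$ surjections and $V=S_{w-j}$. Or it is $\co$, with $q-1$ surjections and $\lambda=(t+1,1^{w-t-1})$. In that case $(q-1)\gamma_\lambda=q^r-q^{2t}$, and $\beta_\lambda=0$ for $w>t+1$ by Corollary \ref{c-gcd}. Now subtract the total from $q^r$.
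\end{proof}

\section{Codimension four and five}

Let $\varepsilon\in\{-1,0,1\}$ be congruent to $q$ modulo $3$. For odd $q$ let $\varepsilon'=\pm1$ be congruent to $q$ modulo $4$.

\subsection{Pencils of degree two and three}

The only barren pencil of degree $2$ is the inseparable one. So $\beta_{(2)}$ is $1$ for $q$ even and $0$ for $q$ odd. A geometrically cyclic pencil of degree $e$ prime to $p$ is determined by its two ramification points. It is regular if and only if these are rational and $e\mid q-1$, or conjugate and $e\mid q+1$.

\begin{prop}\label{p-three}
Let $q\geq4$. Then $\beta_{(3)}=\frac12q(q-\varepsilon)+\delta_q$ if $p\neq3$, and $\beta_{(3)}=\frac12(q^2+1)+\delta_q$ if $p=3$. Here $\delta_q=0$ except for the values
\[
\begin{array}{c|ccccccccc}
q&4&5&7&8&9&11&13&17&19\\ \hline
\delta_q&160&300&644&756&900&990&728&1224&570
\end{array}
\]
\end{prop}

\begin{proof}
An irregular pencil is inseparable or geometrically cyclic. For $p\neq3$ this gives $\frac12q(q-\varepsilon)$ pencils. For $p=3$ we get $x^3$ and, for each of the $q+1$ choices of $\infty$, the functions $x^3-ux$ with $u$ a nonsquare. So $\delta_q$ is the number of regular barren pencils.

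If $q\leq7$, no free pencil has three split members. A split cubic lies in $(q-1)^2$ free pencils. Hence $\beta_{(3)}=q^4-\binom{q+1}3(q-1)^2+\frac12\binom{q+1}3\binom{q-2}3$, which gives the first three entries.

Let $q\geq8$. A regular pencil is barren exactly if $G$ has no free orbit on $X(\fq)$. By \eqref{e-genus}, which holds for every $q$, we have $g(X)\leq1$. In genus $0$ at most $8$ points have a nontrivial stabilizer, so there is a free orbit. In genus $1$ we have $G=\sym_3$. The involutions have rational quotients, so they are maps $\xi\mapsto c-\xi$, and the elements of order $3$ are translations by rational points $\pm R$. If there is no free orbit, take a rational fixed point of an involution as origin of the elliptic curve $E=X$. The condition becomes $2E(\fq)=\langle R\rangle$, that is, $E(\fq)\cong\mathbb Z/3\times(\mathbb Z/2)^a$. Hasse's bound excludes $a=0$.

Conversely, such a pair $(E,R)$ and an isomorphism $E/\{\pm1\}\cong\proj^1$ give a barren pencil. Two isomorphisms give the same pencil exactly if they differ by one of the $2^a|\Aut(E,R)|$ automorphisms of the curve that commute with $G$. Hence $\delta_q=(q^3-q)\sum_E2^{1-a}/|\Aut E|$.

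Let $H$ be the Hurwitz class number, taken to be zero at negative and nonintegral arguments. If $p\nmid\tau$ or $q=p$, the sum of $2/|\Aut E|$ over the curves with $q+1-\tau$ points is $H(4q-\tau^2)$. If moreover $q$ is odd and $4\mid q+1-\tau$, the sum over those with all $2$-torsion rational is $H(q-\tau^2/4)$; see \cite{Sc}. This covers all cases allowed by Hasse's bound, and
\[
\delta_q=(q^3-q)\Bigl(\tfrac12H\bigl(4q-(q-5)^2\bigr)+\tfrac14H\bigl(q-\tfrac14(q-11)^2\bigr)\Bigr).
\]
Finally $H$ takes the values $\frac13,1,1,\frac43,2,3$ at $3,8,11,12,20,23$.
\end{proof}

\subsection{Pencils and nets of degree four}

\begin{prop}\label{p-four}
Let $q\geq841$. Then
\[
\beta_{(4)}=\begin{cases}
\frac12q(q-\varepsilon')+\frac16(11-3\varepsilon)(q^3-q)&\text{if $q$ is odd},\\[3pt]
q^2+\frac16(q^2-1)(5q+2)+\frac12(1-\varepsilon)(q^3-q)&\text{if $q$ is even}.
\end{cases}
\]
\end{prop}

\begin{proof}
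By Proposition \ref{p-pencil} we must count irregular pencils. In the separable case the geometric group is transitive and a proper normal subgroup of the arithmetic group. So it is cyclic, the Klein group $K_4$, or $\alt_4$. By Lang's theorem, a Frobenius-stable orbit of $PGL(2,\fbar)$ with finite stabilizer has $q^3-q$ rational points.

(1) \emph{$q$ odd, group cyclic or $K_4$.} There are $\frac12q(q-\varepsilon')$ irregular cyclic pencils. The Klein subgroups of $PGL(2,\fbar)$ form one orbit, and so do their ordered pairs of generators. Hence $q^3-q$ of the subgroups are Frobenius-stable, and one sixth of these lie in $PGL(2,q)$. This leaves $\frac56(q^3-q)$ irregular pencils.

(2) \emph{$p\geq5$, group $\alt_4$.} The cyclic cubic cover $X/K_4$ has at least two branch points, and $\psi$ has a triple point over each. So geometrically $\psi=x^3(x+a)/(x+b)$ with $ab(a-b)\neq0$. The fibre over $z$ has discriminant
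\[
-z^2\bigl(27z^2+(256b^3-192ab^2-6a^2b-4a^3)z+27a^4b^2\bigr).
\]
This is a square over $\fbar$ exactly if $a=4b$, with three triple points, or $a=-8b$, with two. Each case is an orbit with $q^3-q$ rational pencils.

The pencil is regular exactly if Frobenius acts trivially on $\alt_4/K_4$. Geometrically $X/K_4$ is a Kummer cover $y^3=\prod(z-z_i)^{\pm1}$. With three branch points the exponents are equal, so the pencil is regular exactly if $\varepsilon=1$. With two they are opposite, so it is regular exactly if the points are rational and $\varepsilon=1$, or conjugate and $\varepsilon=-1$. The two triple points are rational for $\binom{q+1}2(q-1)$ pencils, which is half of the orbit. In total $(1-\frac12\varepsilon)(q^3-q)$ pencils are irregular.

(3) \emph{$p=3$, group $\alt_4$.} There is a triple point, so geometrically $\psi=x^3+ax^2+bx+c/x$ with $c\neq0$. The discriminant has the leading term $a^3z^3$, which forces $a=0$. Then the triple point is unique, so this normal form exists over $\fq$. The discriminant is $c(c-b^2)^2-b^3z^2$. The irregular cases are $b=0$ with $c$ a nonsquare, and $c=b^2$ with $-b$ a nonsquare. With $q(q+1)$ choices for $(\infty,0)$ this gives $q^3-q$ pencils, which is the count in (2) for $\varepsilon=0$.

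(4) \emph{$q$ even.} There are $q^2$ inseparable pencils, all inside $\langle1,x^2,x^4\rangle$, and there are no cyclic ones. For $K_4$ we get $x^4+ax^2+bx$ with $b\neq0$, for each choice of $\infty$. Of these $q(q-1)$ polynomials, $(q-1)(q-2)/6$ have all roots rational. The others give the second term.

For $\alt_4$ there are again two points of ramification index at least $3$. Both cannot be triple, because the fibre of $x^3(x+a)/(x+b)$ over $a^2b$ is $(x^2+ab)(x^2+ax+ab)$, which gives a transposition. Both cannot be quadruple, by separability. So we get the $q^3-q$ pencils equivalent to $x^4+x^3$. With $y=1/x$ the fibres are $zy^4+y+1=0$, and the differences of the roots satisfy $zy^3=1$. So the geometric group is $\alt_4$, and the pencil is regular exactly if $\varepsilon=1$.
\end{proof}

\begin{prop}\label{p-nets}
Let $q\geq841$. The number $\beta'=\beta_{(3,1)}+\beta_{(2,2)}$ of barren nets in $S_4$ is $0$ for $q$ odd, and $1+\frac12(1-\varepsilon)(q+1)$ for $q$ even.
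\end{prop}

\begin{proof}
Let $V$ be a barren net. For odd $q$ it is birational, since $\psi^*S_2$ has split members if $\psi$ is quadratic. So Theorem \ref{t-criterion} settles $p\geq5$.

Let $p=3$. As in step (4) of that theorem, $V$ contains a free rational pencil that is transversal to $\Delta$ and misses the at most four fourth powers in $\proj(V)$. This pencil is irregular and not cyclic, so its discriminant is a square over $\fbar$. By transversality the same holds on $V$. By step (1) of that theorem the geometric group of $V$ is then $\alt_4$. By Bertini's theorem a general pencil in $V\otimes\fbar$ has this group too, and so contains a form $l^3l'$. Thus $\proj(V)$ contains infinitely many such forms.

Among the quartics $\sum a_ix^i$, these forms make up the nonsingular quadric $a_0a_4=a_1a_3$ in the hyperplane $a_2=0$. On that hyperplane the discriminant is $(a_0a_4-a_1a_3)^3$, which is not a square on any plane. So $\proj(V)$ meets the hyperplane in a line of the quadric. Every such line contains a fourth power. This gives a $4$-cycle in $\alt_4$, a contradiction.

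Let $p=2$. By part (4) of the previous proof, every barren pencil meets $\langle1,x^4\rangle$. At most $4(q+1)$ of the $q^2+q+1$ rational pencils in $V$ have a base point, so the free ones do not have a member in common. Hence $V=\langle1,x^4,ax^3+bx^2+cx\rangle$. If $a\neq0$, a translation makes $c=0$, and then $x\mapsto1/x$ makes $a=0$. So $V$ is the inseparable net, which is barren, or it is equivalent to $\langle1,x^4,bx^2+x\rangle$.

Suppose $b\neq0$. Take an additive subgroup of $\fq$ of order $4$ whose polynomial has a nonzero $x^2$-term. A suitable scalar multiple of this subgroup is the zero set of a member of $V$, so $V$ is not barren. If $b=0$, there is a split member exactly if $\mathbb F_4\subseteq\fq$, and the orbit consists of $q+1$ nets.
\end{proof}

\subsection{The determination of the enumerator}

For $r=4,5$ we have $\alpha_w(T)=\binom{q+1}w(T-1)^w$ if $w\leq2$, and $\alpha_{r-1}$ follows from $\sum\alpha_w=T^r$. The remaining coefficients are as follows, with the values of $\beta$ found above.

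\begin{thm}\label{t-45}
(i) If $r=4$ and $q\geq4$, then
\[
\alpha_4(T)=[T]_4+\kappa_3[T]_3+\bigl(\kappa_2+(q+1)\beta_{(2)}+\beta_{(3)}\bigr)[T]_2.
\]
(ii) If $r=5$ and $q\geq841$, then
\begin{align*}
\alpha_3(T)={}&(T-1)\Bigl(\tbinom{q+1}3(T-q)(T+q-2)+q^4-\beta_{(3)}\Bigr),\\
\alpha_5(T)={}&[T]_5+\kappa_4[T]_4+(\kappa_2+\beta')[T]_2\\
&+\Bigl(\kappa_3+q^2\kappa_2+\tbinom{q+1}2\beta_{(2)}+(q+1)\beta_{(3)}+\beta_{(4)}\Bigr)[T]_3.
\end{align*}
\end{thm}

\begin{proof}
Arcs in $\proj^3(\fq)$ with $q\geq4$ and in $\proj^4(\fq)$ with $q\geq5$ have at most $q+1$ points, by theorems of Segre and Casse; see \cite{HS}. So $\beta_{(2,1)}=\beta_{(2,1,1)}=0$, and \eqref{e-top} gives $\alpha_r$.

For $\alpha_3$ apply Theorem \ref{t-main} with $w=3$ and $t=2$. Types with a part $2$ contribute nothing, as $\co(-1)$ is not a quotient of $\co^m$. We have $\gamma_{(3)}=q^4$ and $\iota^2_{0,(3)}=T-1$. At $(T,1,1)$ the polynomial $\oP^j1$ has the value $(T-1)^j$ for $j\leq2$, and $(T-1)(T-q)(T+q-2)$ for $j=3$.
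\end{proof}

The main theorem of \cite{BPS} gives the number $\mu_q$ of lines, other than real chords, that lie in a plane with three points of the twisted cubic. For every $q\geq4$ we now have
\[
\mu_q=q^4+q^3+q^2-(q+1)\beta_{(2)}-\beta_{(3)}.
\]
This is their expression minus $\delta_q$. So their formula holds precisely for $q=16$ and $q\geq23$.

\section{Large codimension}

Call a function of $q$ \emph{elementary} if, for some integer $N$, it agrees with a rational function over $\mathbb Q$ on all prime powers $q\equiv1\bmod N$. Elementary functions form a vector space over $\mathbb Q(q)$. By enlarging $N$ we may always assume that $p$ and $q$ are large.

\subsection{The number of obstructed systems}

Put $L(z)=(1-z)^{-3}\prod_{i=1}^6(1-z^i)$, a polynomial of degree $18$.

\begin{lemma}\label{l-series}
Let $p\geq5$, $q\geq841$ and $2\leq\deg\psi\leq4$. There is a power series $C_\psi(z)=\sum c_\psi(i)z^i$ such that, for all $n$ and all $v\geq6$, exactly
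\[
\sum_{i\geq0}c_\psi(i)\gb{n+1-i}{v}
\]
free $v$-dimensional systems in $S_n$ are obstructed by $\psi$. The product $LC_\psi$ is a polynomial of degree at most $20$, unless $\psi$ has six rational branch points. In that case it is such a polynomial minus $5760(q-1)^6/(1-z)$.
\end{lemma}

\begin{proof}
The generating function of all forms up to scalars is $1/((1-z)(1-qz))$. So for irregular $\psi$, removal of the base divisor gives $C_\psi=(1-z)(1-qz)$.

Let $\psi$ be regular, and put a completely split point at $\infty$. Let $R=\fq[x]/(B)$, of dimension at most $6$. The cover is tame, so by Artin reciprocity $(u)=\rho(u\bmod B)$ for a surjective homomorphism $\rho:R^*/\fq^*\to G^{ab}$. For $g\in G^{ab}$ and a subspace $\Lambda\subseteq R$, put $o_g(\Lambda)=1$ if $\Lambda$ lies in no maximal ideal and contains no unit with image $g$. Otherwise put $o_g(\Lambda)=0$. Define $m_g$ and $M$ by
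\[
o_g(\Lambda)=\sum_{\Lambda'\supseteq\Lambda}m_g(\Lambda'),\qquad M(z)=\sum_\Lambda m_g(\Lambda)z^{\operatorname{codim}\Lambda}=\sum_iM_iz^i.
\]
Multiplication by units shows that $M$ does not depend on $g$. Also $M(1)=o_g(0)=0$.

The map $S_n\to R$ is surjective for $n\geq5$. So the sum of $o_g(U\bmod B)$ over all $v$-dimensional $U\subseteq S_n$ is $\sum_iM_i\gb{n+1-i}v$. Let $\theta_g(n)$ be the same sum over the free $U$ only. Taking out the base divisor gives
\[
\sum_iM_i\gb{n+1-i}v=\sum_h\theta_{g(h)^{-1}}(n-\deg h),
\]
where $h$ runs over the forms prime to $B$, up to scalars. By induction on $n$, $\theta_g(n)$ does not depend on $g$. So we may take
\begin{equation}\label{e-series}
C_\psi(z)=\frac{(1-z)(1-qz)M(z)}{\prod_{\pi\mid B}(1-z^{\deg\pi})},
\end{equation}
with $\pi$ running over the irreducible factors of $B$. The denominator divides $\prod_{i=1}^6(1-z^i)$, and $\deg M\leq\deg B$. Hence $LC_\psi$ has degree at most $20$. As $M(1)=0$, it has no finite pole, except possibly a simple one at $z=1$ when $B$ has six linear factors.

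In that case $G=\sym_4$, and $\rho(u)$ is the quadratic character of the product of the values of $u$ at the branch points. For every $v$, the number $M(q^{-v})$ is the mean of $o_1$ over the images of all linear maps $\fq^v\to R$. So it is the probability that six random linear forms on $\fq^v$ are nonzero and their product takes no nonzero square value. By Weil's bound on a suitable plane in $\fq^v$, this happens exactly if the product is a nonsquare times a square. With $z=q^{-v}$ there are $P=(z^{-1}-1)/(q-1)$ linear forms up to scalars. Hence
\[
M(z)=\tfrac12(q-1)^6z^6\bigl(P+15P(P-1)+15P(P-1)(P-2)\bigr).
\]
As $z\to1$ we have $M(z)\sim8(q-1)^5(1-z)$ and $L(z)\sim720(1-z)^3$. This gives the stated polar part.
\end{proof}

\subsection{Quartic pencils versus abelian surfaces}

\begin{lemma}\label{l-BN}
The number $y(q)$ of free pencils of degree $4$ with six rational branch points is not elementary.
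\end{lemma}

\begin{proof}
Let $Y$ be the scheme over $\mathbb Z[1/6]$ of free quartic pencils with six distinct branch points, together with an ordering of the ramification points that begins with $0,1,\infty$. Then $Y_{\mathbb C}$ has dimension $3$, and $720y(q)=(q^3-q)|Y(\fq)|$.

Suppose that $y$ is elementary. A rational function with infinitely many integer values at integers is a polynomial. So for some $N$ there is a polynomial $F$ with $|Y(\fq)|=F(q)$ for every homomorphism $\mathbb Z[\zeta_N,1/6N]\to\fq$. By the theorem of Katz \cite[Appendix]{HR}, the Hodge-Deligne polynomial of $Y_{\mathbb C}$ is then $F(uv)$. Its coefficient of $u^3v^0$ is minus the sum of the numbers $h^{3,0}$ of smooth projective models of the three-dimensional components. So all these numbers vanish.

Let $X$ be the Galois closure of a point of $Y(\mathbb C)$. Then $D=X/\alt_4$ has genus $2$ and ordered Weierstrass points. The inertia groups are generated by transpositions, so $X/K_4\to D$ is an unramified cyclic triple cover. It is the pull-back of an isogeny $A\to\operatorname{Jac}D$ of degree $3$. The surface $A$ inherits a polarization of type $(1,3)$ and a full level $2$ structure. This defines a morphism from $Y_{\mathbb C}$ to the three-dimensional moduli space $\mathcal A_{1,3}(2)$ of such surfaces. Its fibres are finite, by Torelli's theorem and the finiteness of the number of covers with given branch points. So it is dominant. But $\mathcal A_{1,3}(2)$ is birational to a Calabi-Yau threefold \cite{BN,GH}. The holomorphic $3$-form pulls back to a nonzero form, a contradiction.
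\end{proof}

\begin{thm}\label{t-nonpol}
Let $r\geq437$. There is no integer $N\geq1$ and no polynomial $F$ such that $\alpha_r(T)=F(q,T)$ for all prime powers $q\equiv1\bmod N$.
\end{thm}

\begin{proof}
Let $c_k(i)$ be the sum of $c_\psi(i)$ over the free pencils of degree $k$. By Lemma \ref{l-series}, all $c_3(i)$ are fixed linear combinations of those with $i\leq20$, and $(q-1)^6y(q)$ is a fixed linear combination of the $c_4(i)$ with $i\leq21$. Take $k=3$ if some $c_3(i)$ is not elementary, and $k=4$ otherwise. By Lemma \ref{l-BN} there is a least $i_0$ such that $c_k(i_0)$ is not elementary, and $i_0\leq21$. Put $n_0=\lfloor d/k\rfloor$ and $v=n_0+1-i_0$. Since $d\geq436$, we have $v-1>d/(k+1)$.

By \eqref{e-top}, the coefficient of $[T]_{r-v}$ in $\alpha_r(T)$ is a polynomial in $q$ plus
\[
\sum_{e\leq d}\binom{q+1}{d-e}\,\#\{\text{barren }V\subseteq S_e\text{ of dimension }v\}.
\]
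By Theorem \ref{t-criterion} these $V$ are the systems $\psi^*U$ with $U\subseteq S_n$ birational and obstructed. As $n\geq v-1$, we have $2\leq\deg\psi\leq k$. For $\deg\psi\geq3$ the same bound shows that every free $U$ of dimension $v$ is birational.

We show that the quadratic $\psi$ give an elementary contribution. Put $\sigma=1$ if the two branch points are rational and $\sigma=-1$ otherwise. There are $\frac12q(q+\sigma)$ pencils of each kind, and $M(z)=\frac12(q-\sigma)(z-z^2)$. So by \eqref{e-series} the number of obstructed $U$ is a polynomial. We must remove those that are not birational. They are of the form $\omega^*U'$, with $\omega$ one of the $q^2$ free quadratic pencils. If this pencil does not contain $B$, it has a basis congruent to $x,1$ modulo $B$. Then $\psi$ obstructs $\omega^*U'$ exactly if it obstructs $U'$. The other $q-\sigma$ pencils are $\langle B,g\rangle$ with $g\in R^*/\fq^*$. For these, $\omega^*U'$ is obstructed exactly if $\rho(g)^{n/2}\neq1$, whatever $U'$ is. All these counts are polynomials.

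Up to an elementary function, the coefficient is therefore
\[
\sum_{n\leq n_0}\ \sum_{i\geq i_0}\binom{q+1}{d-kn}c_k(i)\gb{n+1-i}v=\binom{q+1}{d-kn_0}c_k(i_0).
\]
This is not elementary, whereas all coefficients of a polynomial $F(q,T)$ in the basis $[T]_i$ are.
\end{proof}

\section{Conclusion}

For $q\geq q_0(r)$ the extended coset leader weight enumerator in codimension $r$ is an explicit expression in the numbers $\beta_\lambda$. It has been evaluated for $r=4$ and $r=5$ in all characteristics. For $m=1$ and $p\geq r$ it has been evaluated for every even $r$, and up to the single number $\beta_{((r+1)/2)}$ for odd $r$.

Three questions are not settled here. The formula is not proved for $r\geq5$ and $q<q_0(r)$. Barren systems of degree $e\geq5$ in characteristic $p\leq e$ are characterized only if they are pencils. Finally, the least $r$ for which the enumerator is not eventually polynomial on residue classes is only shown to lie between $6$ and $437$.

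\end{document}
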